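# A last-departure proof of convergence in information retrieval games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Porat, Rosenberg and Tennenholtz proved that, under the probability ranking principle, every better-response dynamics of strategic authors reaches a pure Nash equilibrium, whether the authors seek exposure or clicks. We prove both statements together, from one elementary inequality and a one-paragraph argument. The proof uses no potential function, no induction and no earlier result. It also applies when users read beyond the first search result.

## 1. The theorem

There are $n$ authors and finitely many topics. Topic $k$ has demand $D(k)\ge 0$, and author $j$ has quality $Q_{jk}\in[0,1]$ on it. In a *profile* $a$, each author $j$ writes on one topic $a_j$. Her *rivals* are the other authors on that topic who are at least as good at it as she is. That is, if $a_j=k$, they form the set
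$$R_j(a)=\{\ell\ne j:\ a_\ell=k,\ Q_{\ell k}\ge Q_{jk}\}.$$

Under the *probability ranking principle*, the search engine displays a document of highest quality on each topic, breaking ties uniformly at random. The utility of author $j$ on topic $k=a_j$ is therefore
$$
u_j(a)=\begin{cases}
0 & \text{if } j \text{ has a strictly better rival},\\[4pt]
\dfrac{w_{jk}}{1+|R_j(a)|} & \text{otherwise.}
\end{cases}\tag{1}
$$
The *prize* $w_{jk}$ is $D(k)$ for the *exposure-targeted* utility and $D(k)Q_{jk}$ for the *action-targeted* utility.

A *move* is a change of topic by one author that strictly increases her utility. An *improvement path* is a sequence of consecutive moves. A profile that admits no move is a *pure Nash equilibrium*.

**Theorem 1** ([2, Theorems 1 and 2]). *For both utilities, every improvement path is finite. Hence every better-response dynamics ends in a pure Nash equilibrium.*

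The starting profile and the order of moves are arbitrary. Ties, zero qualities and zero demands are all allowed.

## 2. The proof

The only property of (1) that we need is that a better author with fewer rivals earns at least as much.

> **(M)** If $a_i=b_j=k$, $\;Q_{ik}\ge Q_{jk}$ and $R_i(a)\subseteq R_j(b)$, then $u_i(a)\ge u_j(b)$.

Indeed, if $j$ has a strictly better rival, she earns $0$. Otherwise $i$ has none either, and she shares a prize at least as large with no more rivals.

**Proof of Theorem 1.** An infinite improvement path repeats a profile, so it contains a cycle. Choose a move of the cycle that gives its mover the highest utility: say $j$ enters topic $k$, producing the profile $b$. Read the cycle from $b$ back to $b$, so that this move comes last.

Consider **the last move in which an author $i$ with $Q_{ik}\ge Q_{jk}$ leaves $k$**. There is one, since $j$ herself leaves $k$. Let $a$ be the profile just before it. Because this departure is the last of its kind, the rivals of $i$ in $a$ stay on $k$ until $j$ joins them. Thus $R_i(a)\subseteq R_j(b)$, and (M) gives $u_i(a)\ge u_j(b)$. So after her move $i$ earns more than $u_j(b)$, contradicting maximality. ∎

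*Remark on a convention.* Formula (1) is the uniform tie-breaking rule described in [2]. Read literally, the formula for the number of tied authors in [2] counts all $n$ authors when the best quality on a topic is $0$. The only effect is that authors on such a topic get exposure utility $D(k)/n$. Property (M) holds under this reading too. The only new case is that $Q_{jk}=0$ and $j$ has no strictly better rival. Then $i$ has none either, so $u_i(a)\ge D(k)/n=u_j(b)$. Theorem 1 thus holds under both readings.

## 3. Earlier proofs and what is new

**The original proof.** Ben-Porat, Rosenberg and Tennenholtz [2] treat the two utilities separately, using three propositions and two lemmas for each. They sort the topics and show by induction that the best quality on every topic is constant along an improvement cycle. They then use the least number of top authors on each topic to build an impossible increasing chain of utilities. In [3] they extend the theorem to conversion rates that are monotone in quality, and show that convergence can take exponentially many steps.

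**The simplest earlier route.** The shortest earlier argument that I know comes from Ackermann, Goldberg, Mirrokni, Röglin and Vöcking [1]. They proved that improvement paths are finite in *singleton congestion games with priorities* and in *correlated two-sided singleton markets with ties*. Both classes are defined in Section 4. When demands and qualities are positive, taking $1/u_j$ as the cost puts the exposure-targeted game in the first class and the action-targeted game in the second. So, apart from degenerate values, Theorem 1 already follows from [1]. Takazawa [5] extends their method to games in which lower-priority players have finite costs.

That method uses a lexicographic potential. In the present notation, a topic with $h$ top authors of quality $q$ and prize $w$ contributes the pairs
$$(w,q),\ (w/2,q),\ \dots,\ (w/h,q),$$
and each outranked author contributes a dummy pair. One sorts all the pairs lexicographically, and then compares the sorted lists lexicographically.

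To verify that every move improves the list, one must account for its effect on two topics. On the new topic, the mover may join a tie or displace the top authors. On the old topic, she may have been outranked, may leave a tie, or may restore others to the top. The second coordinate is needed because an author can earn exactly what the author she displaces was earning.

**What is new.** The contribution is the proof in Section 2. Seeking a contradiction from ever larger utilities along a cycle is a standard idea, and [2] already compares an arrival at a topic with a departure from it. The step that is new, to my knowledge, is the choice of departure: the last one by an author at least as good as the arriving author. This choice gives an inclusion between sets of rivals, which simplifies both earlier arguments.

- Compared with [2], it removes all ten auxiliary statements, the ordering of the topics, both inductions and the separate treatment of the two utilities.
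- Compared with [1], it removes the construction of a potential, both lexicographic orders and the case analysis of a move. Ties and displacement play no separate role.

The argument on the cycle involves no arithmetic and does not count authors.

## 4. Further consequences

Nothing in this section is needed for Theorem 1. The argument on the cycle used only finiteness and (M), so it proves the following statement word for word.

**Theorem 2.** *Let each of finitely many players choose one topic from her own finite set of allowed topics. Let the $Q_{jk}$ be real numbers, and let utilities take values in a totally ordered set. If (M) holds, then every improvement path is finite.*

### Users who read beyond the first result

Suppose that the engine lists all authors on a topic in decreasing order of quality, breaking ties uniformly at random. Let $e_k(S)\in[0,1]$ be the probability that a user examines a document on topic $k$ when $S$ is the set of authors listed above it. Let the prizes $w_{jk}$ be nonnegative, and assume that
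$$S\subseteq T\ \Rightarrow\ e_k(S)\ge e_k(T),\qquad Q_{ik}\ge Q_{jk}\ \Rightarrow\ w_{ik}\ge w_{jk}.$$
Write $A_j(a)$ for the random set of authors listed above $j$. For $k=a_j$, put
$$u_j(a)=w_{jk}\,\mathbb E\big[e_k(A_j(a))\big].\tag{2}$$

This includes three familiar models.

- **First result only.** Take $e_k(\emptyset)=1$ and $e_k(S)=0$ otherwise. This gives (1) with arbitrary prizes that are monotone in quality.
- **Position bias.** Take $e_k(S)$ to be a nonincreasing function of $|S|$.
- **The cascade model** of Craswell, Zoeter, Taylor and Ramsey [4]. Take $e_k(S)=\prod_{\ell\in S}(1-Q_{\ell k})$. Here utility depends on the qualities of the higher-ranked authors as well as on their number.

**Corollary 3.** *With the utilities (2), every improvement path is finite.*

*Proof.* Let $i,j,k,a,b$ satisfy the hypotheses of (M). We couple the two random rankings. Draw independent uniform numbers $U_0,U_1,\dots,U_n$ from $[0,1]$. In $a$, give $i$ the number $U_0$ and every other author $\ell$ the number $U_\ell$. In $b$, give $j$ the number $U_0$ and every other author $\ell$ the number $U_\ell$. Break ties in favour of larger numbers. This is uniform tie-breaking in each profile.

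Suppose $\ell$ is listed above $i$ in $a$. Then $\ell\in R_i(a)\subseteq R_j(b)$, so $\ell$ writes on $k$ and holds $U_\ell$ in both profiles. Either $Q_{\ell k}>Q_{jk}$, or $Q_{\ell k}=Q_{ik}=Q_{jk}$ and $U_\ell>U_0$. In both cases $\ell$ is listed above $j$ in $b$.

Thus $A_i(a)\subseteq A_j(b)$ almost surely. The assumptions on $e_k$ and $w$ now give (M), and Theorem 2 applies. ∎

### The two singleton theorems of Ackermann et al.

Suppose players minimize costs. A player $j$ on topic $k$ pays $+\infty$ if she has a strictly better rival, and pays $d_k(Q_{jk},1+|R_j(a)|)$ otherwise. Assume that $d_k(q,h)$ is nondecreasing in $h$ and that $d_k(q,1)$ is nonincreasing in $q$.

Singleton congestion games with priorities are the case in which $d_k$ does not depend on $q$. Correlated two-sided singleton markets with ties are the case $d_k(q,1)=-q$, where $-Q_{jk}$ is the cost of matching $j$ with $k$.

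**Corollary 4** (proved for these two cases in [1]). *In these games, every improvement path is finite.*

*Proof.* We check (M), with utility equal to minus the cost. We may assume that $j$ has no strictly better rival, so $i$ has none either. If $Q_{ik}=Q_{jk}$, then (M) follows from monotonicity in $h$. If $Q_{ik}>Q_{jk}$, then $i$ has no rival at all, since any rival of hers would be a strictly better rival of $j$. She therefore pays
$$d_k(Q_{ik},1)\le d_k(Q_{jk},1)\le d_k\big(Q_{jk},1+|R_j(b)|\big).$$
So (M) holds, and Theorem 2 applies. ∎
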